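\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\NO}[1]{{:}\,#1\,{:}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\title{\bf $\boldsymbol{C_2}$-cofiniteness and operator product expansion for the triplet $\boldsymbol{\mathcal{W}}$-algebras from a single null vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Carqueville and Flohr that the triplet $\mathcal{W}$-algebras are $C_2$-cofinite and have an associative nonmeromorphic operator product expansion. One recursion, which comes from the Virasoro null vector at level three, provides both the generators of $V/C_2(V)$ and the relations that make them nilpotent.
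\end{abstract}

\section{Introduction}

An operator product expansion replaces two nearby fields by a series of single fields. For the fields of a vertex operator algebra $V$, such an expansion is a consequence of the axioms. A conformal field theory also contains intertwining operators, which connect different $V$-modules and may involve noninteger powers and logarithms of their variables. That these have an operator product expansion is a theorem, and it requires finiteness properties of the modules.

We recall the general result. By a \textit{module} we mean a direct sum $W=\coprod_{n\in\C}W_{[n]}$ of generalized $L_0$-eigenspaces on which $V$ acts, with $W_{[n]}=0$ for $\operatorname{Re}n\ll0$. It is \textit{grading-restricted} if all $W_{[n]}$ are finite-dimensional, and \textit{quasi-finite-dimensional} if all $\coprod_{\operatorname{Re}n<K}W_{[n]}$ are. It is \textit{$C_1$-cofinite} if the span $C_1(W)$ of the vectors $u_{-1}w$, with $u\in V$ of positive weight and $w\in W$, has finite codimension. Let $\mathcal{C}$ be the category of $C_1$-cofinite grading-restricted modules. The tensor product theory of Huang, Lepowsky and Zhang \cite{HLZ} gives the following criterion; for this form of it see \cite{CJORY,CY} and \cite[Theorems 1.1 and 1.2]{H25}.

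\medskip

\noindent\textit{Suppose that $\mathcal{C}$ is closed under contragredients. Then $P(z)$-tensor products exist in $\mathcal{C}$, and logarithmic intertwining operators among its objects are associative. In particular, let $z_0=z_1-z_2$ with $|z_1|>|z_2|>|z_0|>0$, and let $I_1$ and $I_2$ be $P(z_1)$- and $P(z_2)$-intertwining maps in $\mathcal{C}$ of types $\binom{W_4}{W_1\;M}$ and $\binom{M}{W_2\;W_3}$. Then a $P(z_2)$-intertwining map $I$ of type $\binom{W_4}{W_1\boxtimes_{P(z_0)}W_2\;\;W_3}$ exists with
\be\label{OPE}
\big\langle w_4',I_1(w_1,z_1)I_2(w_2,z_2)w_3\big\rangle=\big\langle w_4',I(w_1\boxtimes_{P(z_0)}w_2,z_2)w_3\big\rangle
\ee
for all $w_i\in W_i$ and $w_4'\in W_4'$.}

\medskip

Carqueville and Flohr \cite{CF} established this nonmeromorphic operator product expansion for all finitely generated modules of Kausch's triplet algebras $\mathcal{W}(2,\Delta^{\times3})$, where $\Delta=2p-1$ and $p\geq2$ \cite{Kau}. The heart of the matter is that these algebras are $C_2$-cofinite, which Abe had proved for $p=2$ \cite{Abe}. In \cite{CF}, singular vectors of weight $2\Delta$ are located with the help of the character, and a long calculation shows that one of their coefficients is not zero.

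The simplest earlier proof of $C_2$-cofiniteness that we know, and the one closest to ours, is due to Adamovi\'c and Milas \cite[Theorem 2.1]{AM}. Its last step takes a few lines, but it has two substantial inputs. The first is that the algebra is strongly generated by four fields \cite[Proposition 1.3]{AM}, which is derived from the Feigin--Fuchs structure theory of Fock modules. The second is a relation taken from the determination of Zhu's algebra for the singlet algebra \cite{Ad}. The treatments in \cite{NT,TW} also rest on the structure theory of Fock modules.

\medskip

Here we replace both inputs by one elementary recursion. The three primary generators have a Virasoro null vector at level three, whatever the value of $p$. Their operator products therefore satisfy a differential equation of order three, which expresses each coefficient, with two exceptions in the relevant range, through the preceding ones. This shows that the operator products close. Modulo $C_2(V)$ the recursion has only two terms, and solving it gives
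\[
\bar u\,\bar v=\kappa\,(u,v)\,\bar\omega^{\Delta}\,,\qquad\kappa\neq0\,,
\]
for $u,v$ in the triplet, where $(u,v)$ is the coefficient of the two-point function. The proof of $C_2$-cofiniteness thus starts from the definition of the algebra. It uses no characters, no structure theory of Virasoro modules and no Zhu algebra.

Several ingredients are borrowed. The passage from a null vector to a differential equation, and from its exponents to fusion rules, is that of Belavin, Polyakov and Zamolodchikov \cite{BPZ}. The relations (\ref{relations}) at which we arrive, the use of the screening operator as a derivation, and the deduction of nilpotency are as in \cite{AM}, with a counterpart in \cite{CF}. Testing a relation on the free boson is an idea used in \cite{Ad}. The filtration of modules used below is standard, see \cite{GN,Buhl,Li,Ara}. Our contribution is the use of the differential equation modulo $C_2(V)$, and the resulting direct route to the generators and relations.

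Section \ref{prelim} fixes notation and defines the triplet algebras. In section \ref{main} we look briefly at $p=2$, prove $C_2$-cofiniteness for all $p$, and then treat the modules. The last step is also covered by Huang's theorem that the theory of \cite{HLZ} applies to every $C_2$-cofinite vertex operator algebra of positive energy \cite[Section 4]{H09}. We include a direct argument because it is short.

\section{Preliminaries}\label{prelim}

\subsection*{The quotient $\boldsymbol{V/C_2(V)}$}

All our vertex operator algebras have positive energy, that is, $V=\coprod_{n\geq0}V_{(n)}$ with $V_{(0)}=\C\Omega$. We write $Y(v,x)=\sum_n v_nx^{-n-1}$ and $L_n=\omega_{n+1}$, and refer to \cite{LL} for the basic theory. We need the commutator formula and skew-symmetry:
\begin{align}
[u_m,v_n]&=\sum_{i\geq0}\binom{m}{i}(u_iv)_{m+n-i}\,,\label{comm}\\
u_nv&=\sum_{i\geq0}\frac{(-1)^{n+i+1}}{i!}\,L_{-1}^i\,v_{n+i}u\,.\label{skew}
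\end{align}
The space $C_2(V)$ is spanned by the vectors $u_{-2}v$ and contains all $u_{-n}v$ with $n\geq2$. The quotient $R(V)=V/C_2(V)$ is a commutative associative algebra with product $\bar u\,\bar v=\overline{u_{-1}v}$ \cite{Zhu}, and $V$ is \textit{$C_2$-cofinite} if $\dim R(V)<\infty$. Since $L_{-1}v=v_{-2}\Omega$, we have
\be\label{Lbar}
\overline{L_{-1}v}=0\,,\qquad\overline{L_{-2}v}=\bar\omega\,\bar v\,,\qquad\overline{L_{-3}v}=0\,.
\ee

\subsection*{Generators of $\boldsymbol{\mathcal{W}}$-algebras}

Let $V$ be generated by a finite set $S$ of homogeneous vectors of positive weight. A \textit{word} is a product of modes $s^1_{n_1}\cdots s^r_{n_r}$ with $r\geq0$ and $s^i\in S$. Its \textit{degree} is $\sum_i\wt s^i$, and it is \textit{negative} if all $n_i<0$. A \textit{monomial} is a negative word applied to $\Omega$. We say that $S$ \textit{closes} if $s_nt$ is a linear combination of monomials for all $s,t\in S$ and $n\geq0$.

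Let $W$ be a module generated by a finite set $B$ of homogeneous vectors. It is filtered by the spans $W^k$ of the words of degree at most $k$ applied to $B$, and we put $\gr W=\coprod_{k\geq0}W^k/W^{k-1}$. The vertex operator of a monomial is a normal-ordered product of derivatives of the fields $Y(s^i,x)$, and the degree of a monomial is at most its weight. Hence
\be\label{raise}
v_nW^k\subset W^{k+\wt v}\quad\text{for every monomial }v\text{ and all }n\in\Z\,.
\ee

Suppose that $S$ closes. By (\ref{comm}) and (\ref{raise}), $[s_m,t_n]$ raises the filtration by less than $\wt s+\wt t$. So the modes $s_n$ induce \textit{commuting} operators $\hat s_n$ of degree $\wt s$ on $\gr W$, and these generate $\gr W$ from $B$. For $W=V$ and $B=\{\Omega\}$, the operators $\hat s_n$ with $n\geq0$ annihilate $B$. Thus the monomials span $\gr V$ and, by induction on $k$, they span $V$. In particular,
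\be\label{gen}
\text{if $S$ closes, the algebra $R(V)$ is generated by the classes $\bar s$ with $s\in S$.}
\ee

\subsection*{The free field construction}

We recall the construction of \cite{Kau} in the notation of \cite{AM}. Fix an integer $p\geq2$ and put $\Delta=2p-1$. The vertex algebra of the lattice $\Z\alpha$ with $\langle\alpha,\alpha\rangle=2p$ is
\[
V_{\Z\alpha}=\coprod_{m\in\Z}\Fock\,e^{m\alpha}\,,\qquad\Fock=\C[a_1,a_2,\ldots]\,,\qquad a_k=\alpha_{-k}\,.
\]
Here $[\alpha_j,\alpha_k]=2pj\,\delta_{j+k,0}$, and $\alpha_0=2pm$ on $\Fock e^{m\alpha}$, the subspace of \textit{charge} $m$. The free boson subalgebra $\Fock$ contains the conformal vector $\omega=\frac{1}{4p}a_1^2+\frac{p-1}{2p}a_2$ of central charge $c_{p,1}=1-6(p-1)^2/p$, with modes
\be\label{Ln}
L_n=\frac{1}{4p}\sum_{k\in\Z}\NO{\alpha_{n-k}\alpha_k}-\frac{p-1}{2p}\,(n+1)\,\alpha_n\,.
\ee
The vector $e^{m\alpha}$ is primary of weight $pm^2-(p-1)m$, which is positive for $m\neq0$. As $e^\alpha$ has weight one, the screening operator $Q=(e^\alpha)_0$ commutes with all $L_n$. It raises the charge by one, and by (\ref{comm}) it is a derivation of all products $u_nv$. The vectors
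\[
F=e^{-\alpha}\,,\qquad H=QF\,,\qquad E=QH
\]
are therefore primary of weight $\Delta$. We have $QE=0$, because the lowest weight in charge two is $2p+2>\Delta$. The \textit{triplet algebra} $\mathcal{W}(2,\Delta^{\times3})$ is the subalgebra generated by $S=\{\omega,E,H,F\}$. From now on $V$ denotes this algebra, and $U$ is the span of $E$, $H$ and $F$. (The same algebra is often described as the kernel of a second screening operator \cite{AM}. We do not use that description.)

We need two facts about free fields. First, $C_2(\Fock)$ is the ideal generated by $a_2,a_3,\ldots$, so $R(\Fock)=\C[a_1]$. Since $H$ is the residue of $Y(e^\alpha,x)F=x^{-2p}\exp(\sum_{k\geq1}a_kx^k/k)$,
\be\label{Hbar}
\text{the class of $H$ in $R(\Fock)=\C[a_1]$ is $a_1^\Delta/\Delta!$\,.}
\ee
Second, (\ref{Ln}) and $[L_{-n},a_k]=k\,a_{n+k}$ for $n,k\geq1$ give $L_{-1}F=-a_1F$ and
\begin{align*}
L_{-1}^3F&=\big(-a_1^3+3a_1a_2-2a_3\big)F\,,\\
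4p\,L_{-2}L_{-1}F&=\big(-a_1^3+(2p+2)a_1a_2-4p\,a_3\big)F\,,\\
2p\,L_{-3}F&=\big(a_1a_2-2a_3\big)F\,.
\end{align*}
This proves the null vector relation
\be\label{null}
\big(L_{-1}^3-4p\,L_{-2}L_{-1}+2p\Delta\,L_{-3}\big)v=0
\ee
for $v=F$, and applying $Q$ proves it for all $v\in U$.

\section{Finiteness properties of the triplet algebras}\label{main}

\subsection*{The example $\boldsymbol{c=-2}$}

The case $p=2$ shows what to aim for. Here the singular vectors of weight six are known \cite{GK}. In a suitable basis $W^1,W^2,W^3$ of $U$, they reduce modulo $C_2(V)$ to
\be\label{p2}
\overline{W^a}\;\overline{W^b}=\tfrac{8}{9}\,\delta_{ab}\,\bar\omega^3\,.
\ee
It follows that $(\frac89\bar\omega^3)^2=(\overline{W^1}\,\overline{W^2})^2=0$, so all four generators are nilpotent in $R(V)$. We now derive relations of this kind for every $p\geq2$, without looking for the singular vectors.

\subsection*{The general case $\boldsymbol{c=c_{p,1}}$}

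\textit{The recursion.} For $u,v\in U$ write
\[
Y(u,x)v=\sum_{d\geq0}w_d\,x^{d-2\Delta}\,,\qquad w_d=u_{2\Delta-1-d}\,v\in V_{(d)}\,,
\]
with $w_d=0$ for $d<0$. Then $w_{2\Delta}=u_{-1}v$, and $w_0=(u,v)\,\Omega$ defines a bilinear form on $U$. Since $u$ is primary of weight $\Delta$,
\[
Y(u,x)L_{-k}=(L_{-k}+D_k)\,Y(u,x)\,,\qquad D_k=-x^{1-k}\frac{\mathrm{d}}{\mathrm{d}x}+(k-1)\Delta\,x^{-k}\,.
\]
Applying $Y(u,x)$ to (\ref{null}) therefore gives
\be\label{BPZ}
\Big[(L_{-1}+D_1)^3-4p\,(L_{-2}+D_2)(L_{-1}+D_1)+2p\Delta\,(L_{-3}+D_3)\Big]Y(u,x)v=0\,.
\ee
The $D_k$ commute with the Virasoro modes, and $D_kx^j=((k-1)\Delta-j)\,x^{j-k}$. The part of the bracket without Virasoro modes thus sends $x^j$ to $x^{j-3}$ times
\[
-j(j-1)(j-2)+4p\,j(\Delta+1-j)+2p\Delta(2\Delta-j)=-(j+2\Delta)(j+\Delta)(j-\Delta-1)\,,
\]
where we used $2p=\Delta+1$. The only other term that contains neither $L_{-1}$ nor $L_{-3}$ is $-4p\,L_{-2}D_1$. So the coefficient of $x^{d-2\Delta-3}$ in (\ref{BPZ}) reads
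\be\label{rec}
\boxed{\;d\,(d-\Delta)(d-3\Delta-1)\,w_d=4p\,(d-2\Delta-2)\,L_{-2}w_{d-2}+r_d\;}
\ee
where $r_d$ is a linear combination of
\[
L_{-1}w_{d-1}\,,\quad L_{-1}^2w_{d-2}\,,\quad L_{-1}^3w_{d-3}\,,\quad L_{-1}L_{-2}w_{d-3}\,,\quad L_{-3}w_{d-3}\,.
\]
Here we have reordered $L_{-2}L_{-1}=L_{-1}L_{-2}-L_{-3}$. The coefficients in $r_d$ will play no role.

\medskip

\noindent\textit{The generators close.} Let $N$ be the Virasoro submodule generated by $\Omega$ and $U$. It is stable under $Q$. It is also spanned by monomials, by the Poincar\'e--Birkhoff--Witt theorem and the identity $L_{-1}^iu=i!\,u_{-i-1}\Omega$. For $s\in S$ the vectors $\omega_ns$ lie in $N$, and by (\ref{skew}) so do the vectors $s_n\omega$. To see that $S$ closes, it remains to show that $w_d\in N$ for $d<2\Delta$.

We use induction on $d$, for all $u,v\in U$ at once. We have $w_0\in\C\Omega$, and (\ref{rec}) gives every inductive step except $d=\Delta$. For that step, let $\mu(u,v)$ be the class of $w_\Delta=u_{\Delta-1}v$ modulo $N$. As $\Delta-1$ is even, (\ref{skew}) and the induction hypothesis show that $\mu$ is antisymmetric. The vector $H_{\Delta-1}F$ has charge $-1$ and weight $\Delta$, so it is a multiple of $F$, and $\mu(H,F)=0$. Applying $Q$ twice in succession gives
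\[
0=\mu(E,F)+\mu(H,H)=\mu(E,F)\qquad\text{and}\qquad0=\mu(E,H)\,.
\]
Hence $\mu=0$, and $S$ closes. By (\ref{gen}), $R(V)$ is generated by $\bar\omega$, $\bar E$, $\bar H$ and $\bar F$.

\medskip

\noindent\textit{The generators are nilpotent.} By (\ref{Lbar}), $r_d$ vanishes in $R(V)$, and (\ref{rec}) becomes
\[
d\,(d-\Delta)(d-3\Delta-1)\,\bar w_d=4p\,(d-2\Delta-2)\,\bar\omega\,\bar w_{d-2}\,.
\]
Because $\Delta$ is odd, none of the numerical factors vanishes for $d=2,4,\ldots,2\Delta$. These $\Delta$ steps lead from $w_0$ to $w_{2\Delta}$ and give
\be\label{key}
\bar u\,\bar v=\kappa\,(u,v)\,\bar\omega^\Delta\,,\qquad\kappa=\prod_{i=1}^{\Delta}\frac{4p}{(2i-\Delta)(3\Delta+1-2i)}\neq0\,.
\ee
As a check, $p=2$ gives $\kappa=-\frac89$, which is (\ref{p2}) in the normalization $(W^a,W^b)=-\delta_{ab}$.

For $u=v=H$, all $w_d$ lie in $\Fock$ and all $r_d$ lie in $C_2(\Fock)$. In this case (\ref{key}) therefore holds already in $R(\Fock)=\C[a_1]$, where its left-hand side is nonzero by (\ref{Hbar}). Thus $\lambda=\kappa\,(H,H)$ is not zero. Conservation of charge gives $(E,E)=(F,F)=(H,F)=0$, and applying $Q$ to $H_{2\Delta-1}F=0$ gives $(E,F)=-(H,H)$. So in $R(V)$, equation (\ref{key}) yields
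\be\label{relations}
\bar E^2=\bar F^2=0\,,\qquad\bar H^2=-\bar E\bar F=\lambda\,\bar\omega^\Delta\,.
\ee
Squaring the last relation gives $\bar H^4=\bar\omega^{2\Delta}=0$. The commutative algebra $R(V)$ is generated by four nilpotent elements, so $V$ is $C_2$-cofinite.

\subsection*{The modules}

Let $W$ be a finitely generated module, filtered as in section \ref{prelim}, and let $\mathcal{A}$ be the commutative algebra of operators on $\gr W$ generated by the $\hat s_n$. For large $n$, the operator $\hat s_n$ annihilates the generating set $B$ and hence vanishes. Thus $\hat s(x)=\sum_n\hat s_nx^{-n-1}$ lies in $\mathcal{A}((x))$.

Since the monomials span $V$, (\ref{raise}) holds for all homogeneous vectors of $V$. The modes of $Y(u_{-2}v,x)=\NO{\partial Y(u,x)\,Y(v,x)}$ then raise the filtration by at most $\wt u+\wt v=\wt(u_{-2}v)-1$. For $s\in S$ choose $r$ with $\bar s^{\,r}=0$, that is, $(s_{-1})^r\Omega\in C_2(V)$. The field of this vector is $\NO{Y(s,x)^r}$, and we have just seen that its modes raise the filtration by less than $r\wt s$. This says that
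\[
\hat s(x)^r=0\,.
\]
For each prime ideal $\mathfrak{p}$ of $\mathcal{A}$, the ring $(\mathcal{A}/\mathfrak{p})((x))$ has no zero divisors. So each $\hat s_n$ lies in every prime ideal and is nilpotent. Consequently only finitely many products of the $\hat s_n$ with $n\geq0$ are nonzero.

Applying the corresponding words to $B$, we obtain a finite set $B'$ of homogeneous vectors such that $\gr W$, and hence $W$, is spanned by negative words applied to $B'$. Every mode $s_n$ with $n<0$ maps $W$ into $C_1(W)$ and raises the weight by $\wt s-n-1>0$. Therefore \textit{every finitely generated module is $C_1$-cofinite and quasi-finite-dimensional}. Conversely, by induction on the weight, any module $W$ is generated by a graded complement of $C_1(W)$. So $\mathcal{C}$ is exactly the category of finitely generated modules, which is the category considered in \cite{CF}.

It remains to treat contragredients. They are quasi-finite-dimensional, so it suffices to show that a quasi-finite-dimensional module $W$ is finitely generated. Zhu's algebra of a $C_2$-cofinite vertex operator algebra is finite-dimensional \cite[Proposition 3.6]{DLM}. Hence there is a polynomial $f\neq0$ such that $f(L_0)$ annihilates, in any module, every vector killed by all modes that lower the weight. Choose $K$ larger than the real parts of the roots of $f$, and divide $W$ by the submodule generated by the finite-dimensional space $\coprod_{\operatorname{Re}n<K}W_{[n]}$. If the quotient were nonzero, it would have a weight of minimal real part. This weight would be a root of $f$ with real part at least $K$, which is impossible.

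Thus $\mathcal{C}$ is closed under contragredients, and the criterion recalled in the introduction applies. We have proved the following.

\medskip

\noindent\textit{Theorem.} Let $p\geq2$ be an integer. The triplet algebra $\mathcal{W}(2,(2p-1)^{\times3})$ is $C_2$-cofinite, and logarithmic intertwining operators among its finitely generated lower-truncated generalized modules have an associative operator product expansion (\ref{OPE}).

\end{document}
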